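\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage[T1]{fontenc}

\newcommand{\real}{\mathds R}
\newcommand{\rn}{{{\mathds R}^n}}
\newcommand{\integer}{\mathds Z}
\newcommand{\Ee}{\mathds E}
\newcommand{\Pp}{\mathds P}
\newcommand{\I}{\mathds 1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{exa}{Example}

\begin{document}
\title[A converse to the Hartman--Wintner theorem]
{A converse to the Hartman--Wintner theorem on transition densities of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
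We show that the mere existence of a transition density of a L\'evy process implies a Fourier integrability condition. For a discrete L\'evy measure this necessary condition differs from the classical sufficient one only by a constant and a logarithmic weight on the masses, and the power of the logarithm is optimal. If the masses are bounded below, we obtain a necessary and sufficient criterion for absolute continuity. For arbitrary L\'evy processes without Gaussian part we deduce that the rearranged Hartman--Wintner condition is the weakest growth condition on the exponent which guarantees densities. As an application, the Fourier transform of every absolutely continuous symmetric Bernoulli convolution is in $L_6$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X=(X_t)_{t\geq0}$ be a L\'evy process in $\rn$, that is, a c\`adl\`ag process which starts at the origin and has stationary independent increments. The law $p_t$ of $X_t$ is determined by $\Ee e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, where the \emph{characteristic exponent} has the form
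\[
 \psi(\xi)=i\ell\cdot\xi+\frac12\,\xi\cdot Q\xi
 +\int_{\rn\setminus\{0\}}\Big(1-e^{iy\cdot\xi}+\frac{iy\cdot\xi}{1+|y|^2}\Big)\,\nu(dy).
\]
Here $Q$ is the covariance matrix of the Gaussian part and $\nu$ is the L\'evy measure.

Hartman and Wintner \cite{HW42} proved that $p_t$ has a density for every $t>0$ if
\begin{equation}\label{hw}\tag{$\textup{HW}_\infty$}
 \lim_{|\xi|\to\infty}\frac{\Re\psi(\xi)}{\ln(1+|\xi|)}=\infty .
\end{equation}
In the other direction, the Riemann--Lebesgue lemma gives the necessary condition
\begin{equation}\label{rl}\tag{\textup{RL}}
 \lim_{|\xi|\to\infty}\Re\psi(\xi)=\infty ,
\end{equation}
and they drew attention to the gap between the two. Knopova and Schilling \cite{KS13} returned to this gap and asked how much of it is accessible to Fourier analysis. They showed that \eqref{hw} characterizes smooth densities with integrable derivatives. They also showed that \emph{bounded} densities exist for all $t>0$ exactly when the increasing rearrangement of $\Re\psi$ satisfies \eqref{hw}. To state this condition, let $V(r)$ be the Lebesgue measure of $\{\Re\psi\leq r\}$ and put
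\[
 \tau(\psi):=\inf\big\{t>0: e^{-t\psi}\in L_1(\rn)\big\}
 =\limsup_{r\to\infty}\frac{\ln V(r)}{r}\in[0,\infty].
\]
The rearranged Hartman--Wintner condition then reads
\begin{equation}\label{hws}\tag{$\textup{HW}^*_\infty$}
 \tau(\psi)=0 .
\end{equation}
The converse statements in \cite{KS13}, like the later ones in \cite{GS20}, start from a density which is already known to be bounded or differentiable.

Much less is known about absolute continuity itself, which by Hawkes \cite{H79} is the same as the strong Feller property. Tucker \cite{Tu65} gave a general criterion of a technical nature and regarded Fourier methods as inadequate for the problem. Zabczyk \cite{Z70} settled the isotropic case for $n\geq2$, and sufficient conditions can be found in \cite{K81,AS16}. Discrete L\'evy measures are the traditional source of difficulties. They produce singular laws \cite{O68} and laws which change from singular to absolutely continuous at a positive time \cite[Section 27]{S99}, and for $\nu=\sum_k\delta_{\lambda^k}$ the answer depends on the arithmetic of $\lambda$ \cite{W00}. The lack of a workable criterion is pointed out in \cite{NS06,AS16}.

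We prove that a density about which nothing further is known already forces a Fourier integrability condition. For discrete L\'evy measures with masses bounded below, \eqref{hws} turns out to be necessary and sufficient for the existence of densities. From this we determine how far growth conditions on $\Re\psi$ can go for arbitrary L\'evy measures: \eqref{hws} is the weakest sufficient one and \eqref{rl} is the strongest necessary one. No monotonicity, isotropy or scaling is assumed.

The main tool is reverse hypercontractivity. It was discovered by Borell \cite{Bo82}; for its tensorization and later developments see \cite{MORSS06,MOS13}. We apply it to the numbers of jumps, perturbed by an additive integer-valued noise. The closest earlier results known to us are the following. Kittle and Kogler \cite{KK26} show that an absolutely continuous self-similar measure has a density in $L_p$ for some $p>1$. A weight of the same order as our $w\ln(e+1/w)$ occurs in a varentropy inequality of Blachar, Hermon and Salez \cite{BHS26} for random walks on finite abelian groups. Related comparisons between weak and strong forms of smoothing are studied for the discrete cube in \cite{Sa20} and for flat tori in \cite[Section 7]{DR16}. Our Theorem \ref{thm3} is an infinitely divisible analogue of the theorem of Ivashev-Musatov \cite{IM57}, and the random choice of jumps in its proof is in the spirit of \cite{AR94}.

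\medskip\noindent
\textbf{Notation:} Lebesgue measure is denoted by $m$, and $C_\infty(\rn)$ is the space of continuous functions which tend to zero at infinity. We put $\widehat\mu(\xi)=\int e^{i\xi\cdot x}\mu(dx)$ and write $p_t$ also for the density of $X_t$ when it exists. If $\phi(\xi)=\int(1-\cos\xi\cdot y)\,\rho(dy)$ for some measure $\rho$, then $\sqrt\phi$ is even and subadditive; we use this fact freely.

\section{Main Results}

Let $\nu=\sum_k w_k\delta_{a_k}$ be a discrete L\'evy measure with distinct atoms $a_k$ and masses $w_k>0$. For $t>0$ we define
\begin{equation}\label{sharp}
 \psi^\sharp_t(\xi):=\frac t2\,\xi\cdot Q\xi+\sum_k tw_k\ln\Big(e+\frac1{tw_k}\Big)(1-\cos\xi\cdot a_k)\in[0,\infty].
\end{equation}
Without the logarithm this is $t\Re\psi(\xi)$. By Plancherel's theorem, $X_t$ has a density if $e^{-2t\Re\psi}$ is integrable. Our first theorem is a converse.

\begin{theorem}\label{thm1}
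Let $X$ be a L\'evy process in $\rn$ with discrete L\'evy measure. If $X_t$ has a density $p_t$, then $\exp(-750\,\psi^\sharp_t)\in L_1(\rn)$. More precisely, if $L>0$ is such that $\int(p_t(x)-L)^+\,dx\leq\frac14$, then
\begin{equation}\label{main}
 (2\pi)^{-n}\int_\rn e^{-750\,\psi^\sharp_t(\xi)}\,d\xi\leq25\,L .
\end{equation}
\end{theorem}

The constants do not depend on the dimension. We have not tried to optimize them.

\begin{theorem}\label{thm2}
Let $X$ be a L\'evy process in $\rn$ with L\'evy measure $\nu=\nu_0+\sum_kw_k\delta_{a_k}$, where $\nu_0$ is any finite measure and $w_k\geq w>0$ for all $k$. If $X_t$ has a density, then $e^{-T\psi}\in L_1(\rn)$ for
\begin{equation}\label{T}
 T=T(t):=750\,t\ln\Big(e+\frac1{tw}\Big).
\end{equation}
In particular, $X_t$ has a density for some $t>0$ if, and only if, $\tau(\psi)<\infty$. Moreover, the following are equivalent:
\begin{enumerate}
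\item[(a)] $X_t$ has a density for every $t>0$;
\item[(b)] $X_t$ has a density in $C_\infty(\rn)$ for every $t>0$;
\item[(c)] \eqref{hws}.
\end{enumerate}
\end{theorem}

In the next theorem the L\'evy measure is arbitrary.

\begin{theorem}\label{thm3}
Let $\psi$ be a characteristic exponent on $\rn$ without Gaussian part for which \eqref{hws} fails. Then there is a symmetric L\'evy process $\widetilde X$ without Gaussian part, whose exponent $\widetilde\psi$ satisfies \eqref{rl}, with the following properties.
\begin{enumerate}
\item[(a)] If $\tau(\psi)<\infty$, then $\Re\psi\leq\widetilde\psi\leq2\Re\psi$ outside a compact set, and the law of $\widetilde X_t$ is singular for $0<t\leq10^{-5}\,\tau(\psi)$.
\item[(b)] If $\tau(\psi)=\infty$, then $\widetilde\psi(\xi)/(1+\Re\psi(\xi))\to\infty$ as $|\xi|\to\infty$, and the law of $\widetilde X_t$ is singular for every $t>0$.
\end{enumerate}
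\end{theorem}

Among the exponents without Gaussian part, call a class $\mathcal C$ a \emph{growth condition} if $\psi\in\mathcal C$ and $\Re\widetilde\psi\geq\Re\psi$ outside a compact set imply $\widetilde\psi\in\mathcal C$. The conditions \eqref{hw}, \eqref{hws}, $\tau(\psi)<\infty$ and \eqref{rl} are examples.

\begin{cor}\label{cor4}
Let $\mathcal C$ be a growth condition.
\begin{enumerate}
\item[(a)] $\mathcal C$ is sufficient for the existence of densities for all $t>0$ if, and only if, it implies \eqref{hws}. It is sufficient for the existence of a density for some $t>0$ if, and only if, it implies $\tau(\psi)<\infty$.
\item[(b)] $\mathcal C$ is necessary for the existence of densities for all $t>0$ if, and only if, it is implied by \eqref{rl}.
\end{enumerate}
\end{cor}

We illustrate these statements before proving them. The first example shows that the power of the logarithm in \eqref{sharp} cannot be lowered, and that Theorem \ref{thm2} fails without the lower bound on the masses.

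\begin{exa}\label{exa1}
Let $M_k=2^{2^k}$ and let $X$ be the driftless subordinator with L\'evy measure
\[
 \nu=\sum_{k\geq1}\frac k{M_k}\sum_{j=1}^{M_k-1}\delta_{j/M_{k+1}} .
\]
The $k$th block contributes to $X_t$ a sum of $N_k$ independent variables which are uniform on $\{j/M_{k+1}:0\leq j<M_k\}$, where $N_k$ is Poisson with mean $tk$. Almost surely there is some $k_0$ such that $N_k\geq1$ for all $k\geq k_0$. Given $(N_k)$, the first summands of the blocks $k\geq k_0$ add up to a uniform variable on $[0,1/M_{k_0}]$, independent of all other summands. So $X_t$ has a density for every $t>0$.

Replace $\ln$ by $\ln^\theta$ in \eqref{sharp}, where $0\leq\theta<1$, and call the result $\phi$. The $k$th block now has total weight $O(k2^{\theta k})$ and lies in $[0,1/M_k]$. Hence $\phi(\xi)=O(k^22^{\theta k})=o(\ln M_k)$ uniformly for $|\xi|\leq M_k$, and $\int e^{-C\phi}\,d\xi=\infty$ for every $C>0$.
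\end{exa}

In Theorem \ref{thm2} one cannot replace \eqref{hws} by \eqref{hw}.

\begin{exa}\label{exa2}
Let $Q=0$ and $\nu=\sum_{k\geq1}\sqrt k\,\delta_{2^{-k}}$. Then $\Re\psi(2\pi2^j)=O(\sqrt j)$, so \eqref{hw} fails. For an integer $N=\sum_{i\geq0}d_i2^i$ in binary notation put $d_{-1}=0$ and $D(N)=\{k\geq1:d_{k-1}\neq d_{k-2}\}$. This finite set determines $N$, and $\cos(2\pi N2^{-k})\leq0$ for $k\in D(N)$. Therefore
\[
 \sum_{N\geq0}e^{-t\Re\psi(2\pi N)}\leq\prod_{k\geq1}\big(1+e^{-t\sqrt k}\big)<\infty,\qquad t>0 .
\]
By the subadditivity of $\sqrt{\Re\psi}$ this gives \eqref{hws}.
\end{exa}

\begin{exa}\label{exa3}
The symmetrized Gamma process has exponent $\psi(\xi)=\ln(1+\xi^2)$, so $\tau(\psi)=\frac12$, and it has densities at all times. Theorem \ref{thm3}(a) yields a symmetric process whose Dirichlet form has the same domain, with an equivalent norm, and which is singular at small times. Thus the Dirichlet space of a symmetric L\'evy process does not determine whether it is strong Feller.
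\end{exa}

\begin{rem}
We do not obtain a necessary and sufficient criterion for every L\'evy measure. By Corollary \ref{cor4} and Example \ref{exa1}, no such criterion can be a growth condition. We also do not know whether a process which is singular at all times can be found with $\widetilde\psi$ comparable to $\Re\psi$ whenever $\tau(\psi)=\infty$.
\end{rem}

\section{Proofs}

For $b>0$ and a random variable $G$ with values in a compact subset of $(0,\infty)$ we write
\[
 \|G\|_{-b}=(\Ee\, G^{-b})^{-1/b},\qquad \|G\|_0=\exp(\Ee\ln G).
\]
A pair $(Y,S)$ of random elements of standard Borel spaces is called \emph{$b$-regular} if the reverse hypercontractive inequality
\begin{equation}\label{reg}
 \big\|\Ee\big(g(Y)\mid S\big)\big\|_{-b}\geq\|g(Y)\|_0
\end{equation}
holds for every measurable $g$ with values in a compact subset of $(0,\infty)$. The following tensorization property is well known. We include the short proof.

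\begin{lem}\label{tensor}
If $(Y_k,S_k)$, $k\geq1$, are independent $b$-regular pairs, then the pair of sequences $\big((Y_k)_k,(S_k)_k\big)$ is $b$-regular.
\end{lem}

\begin{proof}
Consider first two pairs, and let $K_i(s,dy)$ be the conditional law of $Y_i$ given $S_i=s$. Put
\[
 g_2(y_1,s_2)=\int g(y_1,y_2)\,K_2(s_2,dy_2),\qquad h(y_2)=\|g(Y_1,y_2)\|_0 .
\]
For fixed $s_2$ we have
\[
 \Big\|\int g_2(y_1,s_2)\,K_1(S_1,dy_1)\Big\|_{-b}\geq\|g_2(Y_1,s_2)\|_0\geq\int h(y_2)\,K_2(s_2,dy_2).
\]
The first step is \eqref{reg}. The second holds because $\|G\|_0=\inf\{\Ee\,GH:\|H\|_0=1\}$ is an infimum of linear functionals of $G$. Now take $\|\cdot\|_{-b}$ with respect to $S_2$ and apply \eqref{reg} to $h$. The result is at least $\|h(Y_2)\|_0=\|g(Y_1,Y_2)\|_0$.

Induction covers finitely many pairs. In general apply this to the functions $g_N=\Ee(g\mid Y_1,\dots,Y_N)$. By independence, conditioning $g_N$ on $S_1,\dots,S_N$ is the same as conditioning it on all $S_k$. Since $g_N\to g$ in $L_1$, and all functions take values in one compact subinterval of $(0,\infty)$, we can pass to the limit.
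\end{proof}

The next lemma turns absolute continuity into higher integrability.

\begin{lem}\label{gain}
Let $(Y,S)$ be $b$-regular. Let $U,W$ be independent random vectors in $\rn$ such that $U$ is a function of $Y$ and $U+W$ is a function of $S$. Assume that $U$ has a density $p$ with $\int(p-L)^+dx\leq\theta<1$. Then the density $f$ of $U+W$ satisfies
\[
 \int_\rn f^{1+s}\,dx\leq L^s\Big(1+\frac{2^bs}{(1-\theta)b-s}\Big),\qquad0<s<(1-\theta)b .
\]
\end{lem}

\begin{proof}
Put $v=\min\{1,L/p(U)\}$, so that $\Ee v=\int\min\{p,L\}\,dx\geq1-\theta$. For every measurable $h\geq0$,
\[
 \Ee\big[v\,h(U+W)\big]=\int\min\{p(x),L\}\,\Ee h(x+W)\,dx\leq L\int h\,dx .
\]
Writing $F=f(U+W)$, we conclude that $\Ee(v\mid U+W)\leq L/F$.

Let $\lambda\geq1$ and $g=v+1/\lambda$. Since the logarithm is concave, $\ln g\geq-(1-v)\ln\lambda$, and so $\|g\|_0\geq\lambda^{-\theta}$. The conditional Jensen inequality and \eqref{reg} give
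\[
 \Ee\Big(\frac LF+\frac1\lambda\Big)^{-b}
 \leq\Ee\big[\Ee(g\mid U+W)^{-b}\big]
 \leq\Ee\big[\Ee(g\mid S)^{-b}\big]\leq\lambda^{\theta b}.
\]
On $\{F>\lambda L\}$ the integrand on the left exceeds $(\lambda/2)^b$. Thus
\[
 \Pp(F>\lambda L)\leq2^b\lambda^{-(1-\theta)b},\qquad\lambda\geq1 .
\]
It remains to use $\int f^{1+s}dx=\Ee F^s\leq L^s\big(1+\int_1^\infty s\lambda^{s-1}\,\Pp(F>\lambda L)\,d\lambda\big)$.
\end{proof}

We need regular pairs of the form $(Y,Y+Z)$ in which the noise $Z$ is small. For $0<q<1$ let $Z(q)$ denote a random variable with $\Pp(Z(q)=j)=\frac{1-q}{1+q}\,q^{|j|}$, $j\in\integer$. Then
\begin{equation}\label{geo}
 \Ee e^{i\vartheta Z(q)}=\Big(1+\frac{2q}{(1-q)^2}(1-\cos\vartheta)\Big)^{-1}.
\end{equation}
In particular, for $q\leq\frac12$,
\begin{equation}\label{geo2}
 \Ee Z(q)^2\leq8q,\qquad\Ee e^{i\vartheta Z(q)}\geq e^{-8q(1-\cos\vartheta)} .
\end{equation}

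\begin{lem}\label{pairs}
Let $\Pp(B=1)=1-\Pp(B=0)=r$, and let $Z(q)$ be independent of $B$.
\begin{enumerate}
\item[(a)] If $0<r\leq\frac1{32}$ and $q=4r\ln(1/r)$, then $q\leq\frac12$ and $(B,B+Z(q))$ is $1$-regular.
\item[(b)] If $r=\frac12$ and $4q/(1-q)^2=b$, then $(B,B+Z(q))$ is $b$-regular.
\item[(c)] If $\Gamma,\Gamma'$ are independent standard Gaussian vectors in $\rn$, then $(\Gamma,\Gamma+\Gamma')$ is $1$-regular.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S=B+Z(q)$ and $P=\Pp(B=1\mid S)$. Then $\Ee P=r$ and, by Bayes' formula,
\begin{equation}\label{post}
 P=\frac{r/q}{1-r+r/q}\ \text{ on }\{S\geq1\},\qquad P=\frac{rq}{1-r+rq}\ \text{ on }\{S\leq0\}.
\end{equation}

(a) Put $l=\ln(1/r)$. We have $r\leq q\leq\frac18\ln32<\frac12$, and \eqref{post} shows that $r^2\leq P\leq\beta:=1/(4l)$. By homogeneity we may assume that $g(0)=1$ and $g(1)=1+y$ with $y>-1$. We have to show that
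\begin{equation}\label{two}
 \Ee\frac1{1+Py}\leq(1+y)^{-r}.
\end{equation}
Let $y_0=r^{-3}-1$. If $y\geq y_0$, then $1+Py\geq r^2(1+y)\geq(1+y)^{1/3}$, and \eqref{two} follows.

For $-1<y\leq y_0$ consider $h(y)=y/(1+\beta y)-\ln(1+y)$. We have $h(0)=0$, and $h'(y)$ has the sign of $y(1-2\beta-\beta^2y)$. So $h$ decreases on $(-1,0]$, while on $[0,\infty)$ it first increases and then decreases. Since $y_0=e^{3l}-1\geq12l$,
\[
 h(y_0)\geq\Big(\frac1{4l}+\frac1{12l}\Big)^{-1}-3l=0 .
\]
Hence $h\geq0$ on $(-1,y_0]$. For either sign of $y$ we have $y/(1+Py)\geq y/(1+\beta y)$, and therefore
\[
 \Ee\frac1{1+Py}=1-\Ee\frac{Py}{1+Py}\leq1-\frac{ry}{1+\beta y}\leq1-r\ln(1+y)\leq(1+y)^{-r}.
\]

(b) By \eqref{post}, $\Ee(2B-1\mid S)=\pm\rho$ with equal probabilities, where $\rho=\frac{1-q}{1+q}$ and so $\rho^2=1/(1+b)$. For $g=1+a(2B-1)$, $|a|<1$, the claim becomes Borell's two-point inequality
\[
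 \tfrac12(1+\rho a)^{-b}+\tfrac12(1-\rho a)^{-b}\leq(1-a^2)^{-b/2}.
\]
Both sides are power series in $a^2$ with positive coefficients. The coefficient of $a^{2j}$ on the left, divided by that on the right, is $\rho^{2j}\prod_{i=0}^{j-1}\frac{b+1+2i}{1+2i}\leq1$.

(c) Borell \cite{Bo82} proved that $\|\Ee(g(\Gamma)\mid\Gamma_\rho)\|_{\alpha}\geq\|g(\Gamma)\|_{\alpha'}$ for positive $g$ and $\Gamma_\rho=\rho\Gamma+\sqrt{1-\rho^2}\,\Gamma'$, provided that $\alpha<\alpha'<1$ and $\rho^2\leq(1-\alpha')/(1-\alpha)$; see also \cite{MOS13}. Take $\alpha=-1$, $\alpha'=0$ and $\rho^2=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: reductions.} There is nothing to prove if $\psi_t^\sharp=\infty$ almost everywhere. Otherwise $\psi^\sharp_t$ is bounded on a set $A$ of positive measure, hence on $A-A$, which contains a ball around the origin. Averaging over this ball gives
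\begin{equation}\label{summ}
 \sum_ktw_k\ln\Big(e+\frac1{tw_k}\Big)\,(1\wedge|a_k|^2)<\infty .
\end{equation}
Split each mass $tw_k>\frac1{32}$ into $\lceil32tw_k\rceil$ equal parts, which lie in $[\frac1{64},\frac1{32}]$. This gives a representation $t\nu=\sum_ku_k\delta_{y_k}$ with $0<u_k\leq\frac1{32}$, where the points $y_k$ need not be distinct. Put $l_k=\ln(1/u_k)$. Since $\ln64<5$,
\begin{equation}\label{split}
 \sum_ku_kl_k\,\delta_{y_k}\leq5\sum_ktw_k\ln\Big(e+\frac1{tw_k}\Big)\delta_{a_k}.
\end{equation}

\emph{Step 2: from Poisson to Bernoulli variables.} The generating function of the geometric law $(1-u)u^j$, $j\geq0$, has the two classical factorizations
\begin{equation}\label{euler}
 \frac{1-u}{1-uz}=\exp\Big(\sum_{j\geq1}\frac{u^j}j(z^j-1)\Big)=\prod_{i\geq0}\frac{1+(uz)^{2^i}}{1+u^{2^i}} .
\end{equation}
Take Bernoulli variables $B_{k,i}$ with means $r_{k,i}=u_k^{2^i}/(1+u_k^{2^i})$, variables $Z_{k,i}=Z(q_{k,i})$ with $q_{k,i}=4r_{k,i}\ln(1/r_{k,i})$, and standard Gaussian vectors $\Gamma,\Gamma'$, all independent. Put
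\[
 G_k=\sum_{i\geq0}2^iB_{k,i},\qquad W_k=\sum_{i\geq0}2^iZ_{k,i}.
\]
By \eqref{euler}, $G_k$ is geometric with parameter $u_k$. Hence
\begin{equation}\label{G}
 \Pp(G_k\neq0)=u_k,\qquad\operatorname{Var}G_k\leq2u_k,\qquad|\Ee e^{i\vartheta G_k}|\geq e^{-2u_k(1-\cos\vartheta)} .
\end{equation}
As $r\ln(1/r)$ increases on $(0,1/e)$, we have $q_{k,i}\leq4\cdot2^iu_k^{2^i}l_k\leq4\cdot16^{-i}u_kl_k$. Thus $\sum_i4^iq_{k,i}\leq6u_kl_k$. From \eqref{geo2} and $1-\cos j\vartheta\leq j^2(1-\cos\vartheta)$ we see that $W_k$ is a well-defined symmetric integer-valued variable with
\begin{equation}\label{W}
 \Pp(W_k\neq0)\leq\Ee W_k^2\leq48u_kl_k,\qquad\Ee e^{i\vartheta W_k}\geq e^{-48u_kl_k(1-\cos\vartheta)} .
\end{equation}
By \eqref{summ}, \eqref{split}, \eqref{G} and \eqref{W}, the series in
\[
 U=(tQ)^{1/2}\Gamma+\sum_k\big(G_k-\I_{\{|y_k|\leq1\}}\Ee G_k\big)y_k,\qquad
 W=(tQ)^{1/2}\Gamma'+\sum_kW_k\,y_k
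\]
converge almost surely. Indeed, the terms with $|y_k|\leq1$ are centred with summable variances, and only finitely many of the other terms are non-zero.

By the first factorization in \eqref{euler}, $U$ is infinitely divisible with Gaussian covariance $tQ$ and L\'evy measure $\sum_k\sum_jj^{-1}u_k^j\,\delta_{jy_k}\geq t\nu$. So its law is the convolution of $p_t$ with a probability measure. It therefore has a density $p$, and $\int(p-L)^+dx\leq\frac14$ by Jensen's inequality.

\emph{Step 3: conclusion.} Let
\[
 Y=\big(\Gamma,(B_{k,i})_{k,i}\big),\qquad S=\big(\Gamma+\Gamma',(B_{k,i}+Z_{k,i})_{k,i}\big).
\]
This pair is $1$-regular by Lemmas \ref{tensor} and \ref{pairs}. The vectors $U$ and $W$ are independent, $U$ is a function of $Y$, and $U+W$ is a function of $S$. Lemma \ref{gain} with $b=1$, $\theta=\frac14$ and $s=\frac12$ shows that the density $f$ of $U+W$ satisfies $\int f^{3/2}dx\leq5\sqrt L$. By the Hausdorff--Young inequality,
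\[
 (2\pi)^{-n}\int_\rn|\widehat f(\xi)|^3\,d\xi\leq\Big(\int_\rn f^{3/2}\,dx\Big)^2\leq25L .
\]
Finally, \eqref{G}, \eqref{W} and \eqref{split} give
\[
 |\widehat f(\xi)|\geq\exp\Big(-t\,\xi\cdot Q\xi-50\sum_ku_kl_k(1-\cos\xi\cdot y_k)\Big)\geq e^{-250\,\psi^\sharp_t(\xi)},
\]
and \eqref{main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $X=X'+X''$ with independent summands, where $X''$ is compound Poisson with L\'evy measure $\nu_0$. Since $\Pp(X''_t=0)>0$, the variable $X'_t$ has a density if $X_t$ has one. The function \eqref{sharp} which belongs to $X'$ is at most $t\ln(e+1/(tw))\Re\psi$. So Theorem \ref{thm1} gives $e^{-T\psi}\in L_1(\rn)$.

As $T(t)\to0$ for $t\to0$, this proves (a)$\Rightarrow$(c). The remaining implications follow from Fourier inversion.
\end{proof}

For Theorem \ref{thm3} we need the purity law of \cite{HW42}: \emph{if $Q=0$ and $\nu$ is discrete, then $p_t$ is either absolutely continuous or singular.} To recall the reason, let $H$ be the countable group generated by the atoms of $\nu$. If $p_t$ charges a null set $A$, then $A+H$ is a null set, and $\{X_t\in A+H\}$ is a tail event of the numbers of jumps, so it has probability one.

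We also use exponents of the form
\begin{equation}\label{phi}
 \phi(\xi)=\sum_{j\geq1}\big(1-e^{-|\xi|^2/r_j^2}\big),\qquad\sum_jr_j^{-2}<\infty .
\end{equation}
They belong to sums of independent compound Poisson processes with Gaussian jumps. The following lemma is a version of the Abel--Dini theorem on divergent series.

\begin{lem}\label{dini}
Let $\psi$ be a real characteristic exponent with $\int e^{-\psi}d\xi=\infty$. Then there is some $\phi$ of the form \eqref{phi} such that $1\leq\tau(\psi+\frac12\phi)\leq4$.
\end{lem}

\begin{proof}
If $X$ is the process with exponent $\psi$, then
\[
 J(r):=\int_\rn e^{-\psi(\xi)-|\xi|^2/r^2}\,d\xi=\pi^{n/2}r^n\,\Ee e^{-r^2|X_1|^2/4}.
\]
So $J$ increases continuously from $0$ to $\infty$, and $r^{-n}J(r)$ is non-increasing. Define $r_j$ by $J(r_j)=e^j$. Then $r_{j+1}\geq e^{1/n}r_j$, and the function \eqref{phi} satisfies $\phi(\xi)\leq j+A|\xi|^2/r_j^2$ for all $j$, where $A=\sum_{i\geq0}e^{-2i/n}$. Hence
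\[
 \int_\rn e^{-\psi-\phi/2}\,d\xi\geq e^{-j/2}J\big(r_j/\sqrt A\big)\geq A^{-n/2}e^{j/2}\qquad\text{for all }j,
\]
and this integral is infinite. On the other hand, $\phi(\xi)\geq(1-e^{-1})j\geq\frac35j$ for $|\xi|>r_j$, while $\int_{|\xi|\leq r_{j+1}}e^{-\psi}d\xi\leq eJ(r_{j+1})=e^{j+2}$. Therefore
\[
 \int_\rn e^{-4\psi-2\phi}\,d\xi\leq\sum_{j\geq0}e^{-6j/5}e^{j+2}<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Passing to $\Re\psi$, we may assume that $\nu$ is symmetric and $\psi(\xi)=\int(1-\cos\xi\cdot y)\,\nu(dy)$. Write $\tau=\tau(\psi)$.

\medskip\noindent
(a) Let $\Pi$ be a Poisson random measure with intensity $300\tau\,\nu$, and let $\check\Pi$ be its reflection in the origin. Almost surely,
\[
 \widetilde\nu=\frac{\Pi+\check\Pi}{400\tau}
\]
is a symmetric discrete L\'evy measure whose masses are at least $1/(400\tau)$. Its exponent is $\widetilde\psi=\Sigma/(100\tau)$, where
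\[
 \Sigma(\xi)=\int\frac{1-\cos\xi\cdot y}2\,\Pi(dy),\qquad M(\xi):=\Ee\Sigma(\xi)=150\tau\,\psi(\xi).
\]
The integrand lies in $[0,1]$, so $\Ee e^{s\Sigma}\leq\exp(M(e^s-1))$ for all $s\in\real$. Chernoff's bound gives
\[
 \Pp\big(|\Sigma(\xi)-M(\xi)|>\tfrac14M(\xi)\big)\leq2e^{-M(\xi)/48}\leq2e^{-3\tau\psi(\xi)} .
\]
For $k\in\integer^n$ and $\xi\in k+[0,1)^n$ we have $\psi(\xi)\leq2\psi(k)+C$, with $C$ independent of $k$. Since $e^{-3\tau\psi/2}$ is integrable, it follows that $\sum_ke^{-3\tau\psi(k)}<\infty$. In particular $\psi(k)\to\infty$. By the Borel--Cantelli lemma we can fix a realization of $\Pi$ such that
\[
 \tfrac98\,\psi(k)\leq\widetilde\psi(k)\leq\tfrac{15}8\,\psi(k)\qquad\text{for all but finitely many }k\in\integer^n .
\]
By subadditivity, the oscillations of $\psi^{1/2}$ and $\widetilde\psi^{1/2}$ on unit cubes are uniformly bounded. Consequently both exponents satisfy \eqref{rl}, and $\psi\leq\widetilde\psi\leq2\psi$ outside a compact set. In particular $\tau(\widetilde\psi)\geq\tau/2$.

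Let $\widetilde X$ be the process with exponent $\widetilde\psi$. If $\widetilde X_t$ has a density, then Theorem \ref{thm2} yields, with $x=t/\tau$,
\[
 \frac12\leq750\,x\ln\Big(e+\frac{400}x\Big).
\]
The right-hand side increases with $x$ and is less than $\frac15$ at $x=10^{-5}$. So $\widetilde X_t$ has no density for $t\leq10^{-5}\tau$, and it is singular by the purity law.

\medskip\noindent
(b) We first enlarge $\psi$ to an exponent to which (a) applies. Since $\tau=\infty$, there are $1\leq R_j\uparrow\infty$ with $\int_{|\xi|\leq R_j}e^{-j\psi}d\xi\geq j$. Choose $\varepsilon_j>0$ with $R_j^2\int_{|y|\leq\varepsilon_j}|y|^2\nu(dy)\leq2^{-j}$ and put
\[
 \psi^+(\xi)=\sum_{j\geq1}\int_{|y|\leq\varepsilon_j}(1-\cos\xi\cdot y)\,\nu(dy).
\]
This is a characteristic exponent without Gaussian part. Each summand is at most $\psi$ and differs from $\psi$ by a bounded function. So, for every $j$, there is a constant $C_j$ such that
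\[
 \psi^+\geq j\psi-C_j\ \text{ on }\rn,\qquad\psi^+\leq j\psi+1\ \text{ on }\{|\xi|\leq R_j\}.
\]
The second inequality shows that $\int e^{-\psi^+}d\xi=\infty$. Apply Lemma \ref{dini} to $\psi^+$, and then part (a) to $\psi^++\frac12\phi$. We obtain a symmetric discrete L\'evy measure $\rho$ whose process is singular at time $t_0=10^{-5}$, and whose exponent $\chi$ satisfies \eqref{rl} and $\chi\geq\psi^+$ outside a compact set. By the first inequality, $\chi/(1+\psi)\to\infty$ at infinity.

Now we thin out the small jumps. Choose $\Lambda_j\uparrow\infty$ and then $s_j\downarrow0$ such that
\[
 \chi(\xi)\geq j^2(1+\psi(\xi))+1\ \text{ for }|\xi|\geq\Lambda_j,\qquad\Lambda_{j+1}^2\int_{|y|\leq s_j}|y|^2\,\rho(dy)\leq1 .
\]
With $s_0=\infty$, put $h(y)=1/j$ for $s_j<|y|\leq s_{j-1}$. Let $\widetilde X$ be the symmetric process with L\'evy measure $h\rho$ and no Gaussian part. For $\Lambda_j\leq|\xi|<\Lambda_{j+1}$,
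\[
 \widetilde\psi(\xi)\geq\frac1j\int_{|y|>s_j}(1-\cos\xi\cdot y)\,\rho(dy)\geq\frac{\chi(\xi)-1}j\geq j(1+\psi(\xi)),
\]
which is the required growth.

Fix $t>0$ and choose $s>0$ with $th(y)\leq t_0$ for $|y|\leq s$. The jumps of size at most $s$ contribute to $\widetilde X_t$ a variable whose law is a convolution factor of the singular law with L\'evy measure $t_0\rho$. Such a factor is itself singular. The other jumps contribute an independent variable with countably many values. Hence the law of $\widetilde X_t$ is singular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
The `if' parts follow from Fourier inversion and the Riemann--Lebesgue lemma. The `only if' parts of (a) follow from Theorem \ref{thm3}.

For (b), let $\mathcal C$ be necessary and let $\psi$ satisfy \eqref{rl}. Choose $r_j>0$ with $r_{j+1}\geq2r_j$ and $\Re\psi(\xi)\geq j+2$ for $|\xi|\geq r_j$. The exponent \eqref{phi} satisfies $\phi(\xi)\leq j+2$ for $|\xi|<r_{j+1}$, so $\phi\leq\Re\psi$ outside a compact set. Given the numbers of jumps of each type, the process with exponent $\phi$ is at any time $t>0$ Gaussian with an almost surely non-degenerate covariance. It therefore has densities, so $\phi\in\mathcal C$, and hence $\psi\in\mathcal C$.
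\end{proof}

\section{Extensions}

Because \eqref{main} is uniform in the L\'evy measure, it yields a necessary condition for every L\'evy process. A \emph{rounding} of $\nu$ is a Borel map $R:\rn\to\rn$ with countable range such that
\[
 \sigma_R^2:=\int|y-Ry|^2\,\nu(dy)<\infty .
\]
Let $w_R(y)=\nu\{z:Rz=Ry\}$ be the mass of the cell which contains $y$, and put
\[
 \psi^\sharp_{t,R}(\xi):=\frac t2\big(\xi\cdot Q\xi+\sigma_R^2|\xi|^2\big)
 +t\int(1-\cos\xi\cdot Ry)\ln\Big(e+\frac1{tw_R(y)}\Big)\,\nu(dy).
\]

\begin{theorem}\label{thm-ext}
Let $X$ be any L\'evy process in $\rn$. If $X_t$ has a density, then
\[
 \sup_R\int_\rn e^{-750\,\psi^\sharp_{t,R}(\xi)}\,d\xi<\infty ,
\]
where the supremum is taken over all roundings of $\nu$.
\end{theorem}

\begin{proof}
Choose $L$ such that $p_t(A)\leq e^{-9}/100$ for all Borel sets $A$ with $m(A)\leq1/L$. Fix $R$ and put $\sigma^2=t\sigma_R^2$. If $\sigma=0$, then $\nu$ is discrete and $\psi^\sharp_{t,R}=\psi^\sharp_t$, so Theorem \ref{thm1} applies directly. Let $\sigma>0$.

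Let $D$ be the compensated sum of $y-Ry$ over the jumps $y$ of $X$ in $[0,t]$. Then $\Ee|D|^2=\sigma^2$, and $X_t-D$ is infinitely divisible with Gaussian covariance $tQ$ and with the discrete L\'evy measure $t\,\nu\circ R^{-1}$ on $\rn\setminus\{0\}$. Let $\Gamma$ be an independent standard Gaussian vector. The Cauchy--Schwarz inequality gives
\[
 \Pp(x-d+\sigma\Gamma\in A)\leq e^{|d|^2/(2\sigma^2)}\,\Pp(x+\sigma\Gamma\in A)^{1/2},\qquad x,d\in\rn .
\]
Since $\Pp(|D|>3\sigma)\leq\frac19$, we find for $m(A)\leq1/L$ that
\[
 \Pp(X_t-D+\sigma\Gamma\in A)\leq\frac19+e^{9/2}\,\Pp(X_t+\sigma\Gamma\in A)^{1/2}\leq\frac19+\frac1{10}<\frac14 .
\]
Apply this to $A=\{f>L\}$, where $f$ is the density of $X_t-D+\sigma\Gamma$. We get $\int(f-L)^+dx\leq\frac14$. The function \eqref{sharp} which belongs to this law is $\psi^\sharp_{t,R}$. By Theorem \ref{thm1} the integral in question is at most $25(2\pi)^nL$.
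\end{proof}

\begin{rem}
The term $\sigma_R^2|\xi|^2$ suppresses the frequencies which the rounding does not resolve. The logarithm measures how much information one jump carries at that resolution. It stays bounded for heavy atoms, and it grows under refinement when $\nu$ is diffuse. This agrees with the fact that every infinite absolutely continuous L\'evy measure produces densities, however slowly $\Re\psi$ grows \cite[Theorem 27.7]{S99}.
\end{rem}

\section{Applications}

In \cite{KS13} the on-diagonal behaviour of the density is described through the volume function $V$ by means of the integral
\[
 I(t):=(2\pi)^{-n}\int_\rn e^{-t\Re\psi(\xi)}\,d\xi=(2\pi)^{-n}\,t\int_0^\infty V(r)\,e^{-tr}\,dr .
\]
In general a large value of $I(t)$ may come from a peak of $p_t$ which carries almost no mass. For heavy atoms, $I$ also describes the bulk of the distribution.

\begin{prop}\label{prop-vol}
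Let $\nu$ be discrete with all masses at least $w>0$, assume that $X_t$ has a density, and let $T$ be given by \eqref{T}. Then
\[
 \frac1{4\,I(t)}\leq\inf\Big\{m(A):\Pp(X_t\in A)\geq\frac14\Big\}\leq\frac{25}{I(T)} .
\]
\end{prop}

\begin{proof}
The lower bound follows from $\|p_t\|_\infty\leq I(t)$. Let $0<L<I(T)/25$. Since $750\,\psi^\sharp_t\leq T\Re\psi$, Theorem \ref{thm1} shows that $\int(p_t-L)^+dx>\frac14$. So the set $A=\{p_t>L\}$ satisfies $\Pp(X_t\in A)>\frac14$ and $m(A)\leq1/L$.
\end{proof}

Lemma \ref{gain} does not require infinite divisibility. We finish with the \emph{symmetric Bernoulli convolutions}. These are the laws $\mu$ of the sums $\sum_k\pm a_k$ with independent fair signs, where $a_k\in\rn$ and $\sum_k|a_k|^2<\infty$. Their Fourier transforms are $\widehat\mu(\xi)=\prod_k\cos(\xi\cdot a_k)$.

\begin{theorem}\label{thm-bern}
If a symmetric Bernoulli convolution $\mu$ is absolutely continuous, then $\widehat\mu\in L_p(\rn)$ for every $p>3+2\sqrt2=5.82\ldots$ In particular, $\mu^{*3}$ has a density in $L_2(\rn)$ and $\mu^{*6}$ has a density in $C_\infty(\rn)$.
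\end{theorem}

\begin{proof}
Let $b=1/\sqrt2$ and define $q\in(0,1)$ by $4q/(1-q)^2=b$. Take fair Bernoulli variables $B_k$ and copies $Z_k$ of $Z(q)$, all independent, and put
\[
 U=\sum_k(2B_k-1)a_k,\qquad W=\sum_k2Z_ka_k .
\]
By Lemmas \ref{tensor} and \ref{pairs}(b), the pair $\big((B_k)_k,(B_k+Z_k)_k\big)$ is $b$-regular. As $U$ has a density, Lemma \ref{gain} applies with every $\theta\in(0,1)$ and a suitable $L$. So the density $f$ of $U+W$ is in $L_{1+s}$ for all $0<s<b$, and $\widehat f\in L_{1+1/s}$ by the Hausdorff--Young inequality. From \eqref{geo} and $(1+bx)^{-1}\geq e^{-bx}\geq(1-x)^b$, $0\leq x\leq1$, we get
\[
 |\widehat f(\xi)|=\prod_k\frac{|\cos(\xi\cdot a_k)|}{1+b\sin^2(\xi\cdot a_k)}\geq|\widehat\mu(\xi)|^{1+2b}.
\]
Thus $\widehat\mu\in L_p$ for all $p>(1+2b)(1+1/b)=3+2\sqrt2$. The last assertions follow from the case $p=6$.
\end{proof}

Convolution powers of $\mu$ are again symmetric Bernoulli convolutions. Hence \emph{some convolution power of $\mu$ is absolutely continuous if, and only if, $\widehat\mu\in L_p(\rn)$ for some $p<\infty$.}

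For the classical measures $\mu_\lambda$, where $a_k=\lambda^k$, $k\geq0$, and $0<\lambda<1$, we have $\widehat\mu_{\lambda^{1/N}}(\xi)=\prod_{j=0}^{N-1}\widehat\mu_\lambda(\lambda^{j/N}\xi)$. By H\"older's inequality and Theorem \ref{thm-bern}, if $\mu_\lambda$ is absolutely continuous, then $\mu_{\lambda^{1/N}}$ has a square integrable density for every $N\geq3$ and a continuous density for every $N\geq6$. Kittle and Kogler \cite{KK26} deduce continuity for sufficiently large $N$ from their $L_p$ theorem. Theorem \ref{thm-bern} does not imply that theorem, which concerns the density of $\mu_\lambda$ itself, but it gives a universal exponent and does not use self-similarity.

\begin{thebibliography}{99}

\bibitem{AS16} K.~Alishahi, E.~Salavati: A sufficient condition for absolute continuity of infinitely divisible distributions. arXiv:1606.07106.

\bibitem{AR94} N.~Alon, Y.~Roichman: Random Cayley graphs and expanders. \emph{Random Structures Algorithms} \textbf{5} (1994) 271--284.

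\bibitem{BHS26} G.~Blachar, J.~Hermon, J.~Salez: Cutoff on abelian groups. arXiv:2611.23180.

\bibitem{Bo82} C.~Borell: Positivity improving operators and hypercontractivity. \emph{Math. Z.} \textbf{180} (1982) 225--234.

\bibitem{DR16} D.~Dadush, O.~Regev: Towards strong reverse Minkowski-type inequalities for lattices. arXiv:1606.06913.

\bibitem{GS20} T.~Grzywny, K.~Szczypkowski: L\'evy processes: concentration function and heat kernel bounds. \emph{Bernoulli} \textbf{26} (2020) 3191--3223.

\bibitem{HW42} P.~Hartman, A.~Wintner: On the infinitesimal generators of integral convolutions. \emph{Amer. J. Math.} \textbf{64} (1942) 273--298.

\bibitem{H79} J.~Hawkes: Potential theory of L\'evy processes. \emph{Proc. London Math. Soc.} \textbf{38} (1979) 335--352.

\bibitem{IM57} O.S.~Ivashev-Musatov: On the coefficients of trigonometric null-series. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{21} (1957) 559--578.

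\bibitem{K81} O.~Kallenberg: Splitting at backward times in regenerative sets. \emph{Ann. Probab.} \textbf{9} (1981) 781--799.

\bibitem{KK26} S.~Kittle, C.~Kogler: On $L^p$ density of self-similar measures and Bernoulli convolutions. arXiv:2611.17277.

\bibitem{KS13} V.~Knopova, R.L.~Schilling: A note on the existence of transition probability densities for L\'evy processes. \emph{Forum Math.} \textbf{25} (2013) 125--149.

\bibitem{MORSS06} E.~Mossel, R.~O'Donnell, O.~Regev, J.E.~Steif, B.~Sudakov: Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. \emph{Israel J. Math.} \textbf{154} (2006) 299--336.

\bibitem{MOS13} E.~Mossel, K.~Oleszkiewicz, A.~Sen: On reverse hypercontractivity. \emph{Geom. Funct. Anal.} \textbf{23} (2013) 1062--1097.

\bibitem{NS06} I.~Nourdin, T.~Simon: On the absolute continuity of L\'evy processes with drift. \emph{Ann. Probab.} \textbf{34} (2006) 1035--1051.

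\bibitem{O68} S.~Orey: On continuity properties of infinitely divisible distribution functions. \emph{Ann. Math. Statist.} \textbf{39} (1968) 936--937.

\bibitem{Sa20} A.~Samorodnitsky: An upper bound on $\ell_q$ norms of noisy functions. \emph{IEEE Trans. Inform. Theory} \textbf{66} (2020) 742--748.

\bibitem{S99} K.~Sato: \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, Cambridge 1999.

\bibitem{Tu65} H.G.~Tucker: On a necessary and sufficient condition that an infinitely divisible distribution be absolutely continuous. \emph{Trans. Amer. Math. Soc.} \textbf{118} (1965) 316--330.

\bibitem{W00} T.~Watanabe: Absolute continuity of some semi-selfdecomposable distributions and self-similar measures. \emph{Probab. Theory Related Fields} \textbf{117} (2000) 387--405.

\bibitem{Z70} J.~Zabczyk: Sur la th\'eorie semi-classique du potentiel pour les processus \`a accroissements ind\'ependants. \emph{Studia Math.} \textbf{35} (1970) 227--247.

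\end{thebibliography}

\end{document}
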